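# A fixed-time proof of EDP convergence on metric graphs with reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinze, Pietschmann and Schlichting showed that drift–diffusion on a metric graph with vertex reservoirs is a gradient flow. They derived its gradient structure from nearest-neighbour Markov chains, in the sense of the energy–dissipation principle (EDP). We give a short, self-contained proof. One inequality at fixed time yields both the compactness of the fluxes and, through Fatou's lemma, the lower bound for the whole dissipation. The uniform energy bound can be dropped, and the traces converge strongly. The same lemma gives the three multiscale limits of that paper.

## 1. Previous work and what is new

The main theorem of [HPS] is the EDP convergence of the microscopic model (Theorem 4.6 and Proposition 4.8 there). It comes with the chain rule, the energy–dissipation principle, uniqueness and existence (3.12–3.15 and Corollary 4.7).

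To my knowledge, [HPS] contains the only previous proof. It follows Hraivoronska and Tse [HT], and its convergence part has eight lemmas. These use:

- a space-time BV estimate and an Orlicz bound on the fluxes;
- the Aubin–Lions theorem of Rossi and Savaré [RS];
- test functions flattened near the vertices;
- separate semicontinuity arguments for the Fisher information, the edge action and the exchange action.

The chain rule is obtained by adapting proofs from [EFMM] and [PRST].

An earlier one-dimensional limit, for quadratic dissipation, is due to Disser and Liero [DL]. Later discrete-to-continuum results include [HMS1] and [HMS2]; the latter again uses an Aubin–Lions argument. A bulk–boundary analogue of the model is studied in [HPeS] under two-sided bounds on the density.

**What is new.** We keep the action $\mathcal R$ and the Fisher information $\mathcal I$ together, and apply Fatou's lemma to $\mathcal R+\mathcal I-\langle\xi,J\rangle$, where $J$ is the flux and $\xi$ is a bounded test field. The Fisher information absorbs the unbounded mobility, as inequality (3) shows. This has three consequences.

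- The only spatial compactness needed is that of $H^1(0,\ell)\subset C[0,\ell]$, at one time. None of the four ingredients listed above is used.
- No energy bound is assumed. Densities converge in $L^p_tL^\infty_x$ for $p<2$, so traces converge strongly rather than weakly.
- One lemma covers the microscopic limit and all three multiscale limits.

Sections 3 and 4 contain the entire convergence proof. Section 5 proves the chain rule and well-posedness, and Section 6 treats the multiscale limits.

Beyond elementary analysis we use two standard facts. A uniformly integrable sequence on a finite measure space is weakly relatively compact in $L^1$ (Dunford–Pettis). Relative entropy is jointly lower semicontinuous under narrow convergence [AGS, §9.4].

Several ideas are borrowed. Testing the action by duality is as in [HT, HPS]. Integrating static lower bounds in time goes back to [SS, St]. Lemma 3(iv) is an elementary instance of the idea behind [RS]. Proving chain rules by mollification and convexity is standard; see [AGS, HMS1].

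## 2. Setting and statements

### The continuum model

Let $(V,E)$ be a finite connected graph without loops. Each edge $e=vw$ carries an interval $[0,\ell_e]$, with endpoints $v_e=0$ and $w_e=\ell_e$. Let $L$ be the disjoint union of these intervals, and let $H=\{(v,e):v\in e\}$ be the set of *junctions*.

Mass lives on $X=V\sqcup L$ and flux on $Y=H\sqcup L$. Both spaces carry counting measure plus Lebesgue measure. We identify absolutely continuous measures with their densities and write $\langle\xi,J\rangle=\int\xi J$. Function spaces are understood edge by edge, with no matching conditions. Set
$$\nabla\Phi=\partial_x\Phi\ \text{ on }L,\qquad(\nabla\Phi)_{ve}=\Phi(v)-\Phi(v_e)\ \text{ on }H.$$

Fix constants $d_e,\kappa_{ve}>0$ and a probability measure $m=(\omega,\pi)$ on $X$, where $\omega_v>0$ and $\pi=e^{-P}$ with $P$ Lipschitz. For a state $\mu=(\gamma,\rho)=u\,m$, define the *conductance* $c$ and the *mobility* $\sigma$ by
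$$c=d_e\pi,\quad\sigma=cu\quad\text{on }L;\qquad c_{ve}=\kappa_{ve}\sqrt{\omega_v\pi(v_e)},\quad\sigma_{ve}=c_{ve}\sqrt{u(v)u(v_e)}\quad\text{on }H.$$

Let $\mathsf C^*(r)=4(\cosh(r/2)-1)$. Put $\Psi^*(r)=r^2/2$ on $L$ and $\Psi^*=\mathsf C^*$ on $H$. Define
$$\Psi(q|\sigma)=\sup_r\{rq-\sigma\Psi^*(r)\},$$
and define $\mathsf C(q|\sigma)$ from $\mathsf C^*$ in the same way. On $L$ this gives $\Psi(q|\sigma)=q^2/(2\sigma)$. With $\eta(r)=r\log r-r+1$, let
$$\mathcal E=\int_X\eta(u)\,dm,\qquad\mathcal R=\int_Y\Psi(J|\sigma),\qquad\mathcal I=2\int_Yc\,|\nabla\sqrt u|^2,$$
$$\mathcal D=\int_0^T(\mathcal R+\mathcal I)\,dt,\qquad\mathcal L=\mathcal E(\mu_T)-\mathcal E(\mu_0)+\mathcal D.$$
Here $\mathcal E=\infty$ unless $\mu\ll m$, and $\mathcal I=\infty$ unless moreover $\sqrt u\in H^1(L)$.

We write $(\mu,J)\in\mathrm{CE}$ if the $\mu_t$ are probability measures, $J\in L^1((0,T)\times Y)$, and
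$$\int\Phi\,d\mu_t=\int\Phi\,d\mu_0+\int_0^t\langle\nabla\Phi,J_s\rangle\,ds\qquad\text{for all }t\in[0,T],\ \Phi\in C^1(X).\tag{1}$$
Measure-valued fluxes of finite dissipation have densities, so nothing is lost by taking $J\in L^1$.

A *weak solution* is a pair in $\mathrm{CE}$ with $u\in L^1(0,T;W^{1,1}(L))$ and $J=-c\nabla u$. This is the system of [HPS]: on each edge $\partial_t\rho=d_e\partial_x(\partial_x\rho+\rho\,\partial_xP)$, and mass flows from $e$ into the reservoir $v$ at rate $c_{ve}(u(v_e)-u(v))$.

### The microscopic model

We suppress the edge index. Cut each edge into cells $Q_1,\dots,Q_n$ of length $h=\ell/n$, and put $m_k=\pi(Q_k)$. A discrete state has masses $\omega_vu^n(v)$ at the vertices and $m_ku_k$ in the cells, with total mass one. We identify it with $\mu^n=u^nm^n$, where $m^n=\omega$ on $V$, and $u^n=u_k$, $m^n=m_k/h$ on $Q_k$.

There are two kinds of links:

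- from $Q_k$ to $Q_{k+1}$, with flux $f_k$ and conductance $c_k=d\,h^{-2}\sqrt{m_km_{k+1}}$;
- from the cell containing $v_e$ to $v$, with flux $f_{ve}$ and conductance $c^n_{ve}=\kappa_{ve}\sqrt{\omega_v\,m^n(v_e)}$.

Consider a link with conductance $c$, flux $f$, and values $a,b$ of $u^n$ at its ends. It contributes
$$\mathsf C(f\,|\,c\sqrt{ab})\ \text{ to }\mathcal R_n,\qquad2c(\sqrt a-\sqrt b)^2\ \text{ to }\mathcal I_n.\tag{2}$$
Let $\mathcal E_n=\int\eta(u^n)\,dm^n$, and define $\mathcal D_n,\mathcal L_n$ as above. A curve lies in $\mathrm{CE}_n$ if its fluxes are integrable and each mass is absolutely continuous, with derivative equal to inflow minus outflow.

As in [HPS], fluxes are embedded with the hat functions $\psi_k(x)=(1-|x/h-k|)_+$:
$$J^n=\sum_{k=1}^{n-1}f_k\psi_k\ \text{ on each edge},\qquad J^n_{ve}=f_{ve}.$$
Finally, let $g^n=(\sqrt{u_{k+1}}-\sqrt{u_k})/h$ on $Q_k$ for $k<n$, and $g^n=0$ on $Q_n$.

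**Theorem 1 (EDP convergence).** *Consider curves in $\mathrm{CE}_n$ with $\sup_n\mathcal D_n<\infty$. Along a subsequence, $J^n\rightharpoonup J$ weakly in $L^1((0,T)\times Y)$ and $\mu^n_t\rightharpoonup\mu_t$ narrowly for every $t$. Along any such subsequence, $(\mu,J)\in\mathrm{CE}$ and:*

1. *$\liminf\mathcal D_n\ge\mathcal D(\mu,J)$, and $\liminf\mathcal E_n(\mu^n_t)\ge\mathcal E(\mu_t)$ for every $t$.*
2. *$\int_0^T\sup_X|u^n_t-u_t|^p\,dt\to0$ for $1\le p<2$. In particular, densities and traces converge strongly in $L^1$.*
3. *$g^n\rightharpoonup\partial_x\sqrt u$ weakly in $L^2((0,T)\times L)$.*

*Hence $\liminf\mathcal L_n\ge\mathcal L(\mu,J)$ whenever $\mathcal E_n(\mu^n_0)\to\mathcal E(\mu_0)<\infty$.*

**Theorem 2 (gradient flow).**

1. *If $(\mu,J)\in\mathrm{CE}$ and $\mathcal D<\infty$, then $t\mapsto\mathcal E(\mu_t)$ is finite and absolutely continuous on $[0,T]$, with derivative $\langle\nabla\log u,J\rangle$. The integrand is read as $0$ where $J=0$.*
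2. *If $(\mu,J)\in\mathrm{CE}$ and $\mathcal E(\mu_0)<\infty$, then $\mathcal L\ge0$, with equality exactly for weak solutions.*
3. *Each initial state of finite energy has exactly one weak solution. It is the limit of the microscopic Markov chains.*

**Two normalisations.** We have corrected two formulas of [HPS].

First, its junction conductance is printed with the cell mass $m_k$ in place of the cell density $m_k/h$. Read literally, this makes the theorem false. A time-independent state with zero flux, $u^n=a>0$ on $L$ and $u^n=b>0$ on $V$, where $a\ne b$, would have $\mathcal D_n=O(n^{-1/2})$ but $\mathcal D>0$. Our proof of Theorem 1 uses only that $c^n_{ve}$ converges. It therefore also covers the printed rates, whose limit has $c_{ve}=0$.

Second, the junction term of $\mathcal I$ has the prefactor $c_{ve}$, as in Section 5 of [HPS] and as its Lemma 3.9 requires. Its Definition 3.6 prints $\sigma_{ve}$.

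## 3. The fixed-time lemma

Let $Y_0$ be $Y$, $L$ or $H$. Let $J^n\in L^1((0,T)\times Y_0)$, and let $R_n,I_n\ge0$ be functions of time with $\int_0^T(R_n+I_n)\,dt\le\Lambda$. Put
$$F_n(t,\xi)=R_n(t)+I_n(t)-\langle\xi,J^n_t\rangle.$$
Call a subsequence *$t$-good* if $I_n(t)$ is bounded along it. By Fatou's lemma, such subsequences exist for almost every $t$.

**Lemma 3.** *Suppose there are a constant $K$, numbers $h_n\to0$ and functions $\sigma^n_t$ on $Y_0$ such that, for almost every $t$,*

**(a)** $\ 0\le\sigma^n_t\le K\big(1+\sqrt{I_n(t)}\big)$;

**(b)** $\ \langle\xi,J^n_t\rangle\le R_n(t)+\cosh(h_n\|\xi\|_\infty)\int_{Y_0}\sigma^n_t\Psi^*(\xi)$ *for all $\xi\in L^\infty(Y_0)$.*

*Then the following hold.*

*(i) The sequence $(J^n)$ is weakly relatively compact in $L^1$.*

*(ii) If $J^n\rightharpoonup J$, then for every bounded measurable $\xi$ on $(0,T)\times Y_0$,*
$$\liminf_n\int_0^T(R_n+I_n)\,dt\ge\int_0^T\Big(\langle\xi_t,J_t\rangle+\liminf_nF_n(t,\xi_t)\Big)dt.$$

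*(iii) Suppose also that there are measurable $\sigma,I\ge0$ such that, for almost every $t$,*

**(c)** *along every $t$-good subsequence, $\sigma^n_t\to\sigma_t$ a.e. and $\liminf I_n(t)\ge I(t)$.*

*Then*
$$\liminf_n\int_0^T(R_n+I_n)\,dt\ge\int_0^T\Big(I+\int_{Y_0}\Psi(J|\sigma)\Big)dt.$$

*(iv) In the setting of (iii), let $0\le a_n\le K'(1+\sqrt{I_n}+\sqrt I)$ be measurable functions of time. Suppose that, for almost every $t$, $a_n(t)\to0$ along every $t$-good subsequence. Then $a_n\to0$ in $L^p(0,T)$ for $1\le p<2$.*

*Proof.* Let $\|\xi\|_\infty\le s$. Then $\Psi^*(\xi)$ is at most a constant times $|\xi|$, so the last term in (b) is at most $C_s(1+\sqrt{I_n})\|\xi\|_1$. Young's inequality and $\|\xi\|_1\le s|Y_0|$ give
$$\boxed{\,F_n(t,\xi)\ge\tfrac12I_n(t)-K_s\|\xi\|_1\,}\tag{3}$$
with $K_s$ independent of $n$ and $t$.

(i) For a measurable set $U\subset(0,T)\times Y_0$, take $\xi=s\,\mathbf 1_U\operatorname{sgn}J^n$ and integrate (3) in time. This gives
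$$\int_U|J^n|\le\Lambda/s+K_s|U|.$$
Since $s$ is arbitrary, $(J^n)$ is bounded in $L^1$ and uniformly integrable.

(ii) By (3), $F_n(t,\xi_t)$ is bounded below by a constant. Apply Fatou's lemma.

(iii) Fix $t$ and a bounded $\xi$. If $\liminf F_n(t,\xi)$ is finite, a subsequence attaining it is $t$-good by (3). Then (a)–(c) and bounded convergence give
$$\liminf_nF_n(t,\xi)\ge I(t)-\int\sigma_t\Psi^*(\xi).$$
This also holds if the left side is infinite.

In (ii), let $\xi(t,y)$ maximise $rJ-\sigma\Psi^*(r)$ over $|r|\le s$. Explicitly, $\xi$ is $J/\sigma$ on $L$ and $2\operatorname{arsinh}(J/(2\sigma))$ on $H$, truncated at $\pm s$, with $0/0=0$. The maxima are nonnegative and increase to $\Psi(J|\sigma)$ as $s\to\infty$. Monotone convergence gives the claim.

(iv) By (iii), $I$ is integrable. For fixed $M$, dominated convergence gives $a_n\mathbf 1_{\{I_n\le M\}}\to0$ in $L^p$. The set $\{I_n>M\}$ has measure at most $\Lambda/M$, and $(a_n)$ is bounded in $L^2$. Apply Hölder's inequality on this set and let $M\to\infty$. ∎

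## 4. Proof of Theorem 1

Steps 1 and 2 take place at a fixed time. Constants do not depend on $n$ or on the state.

**Step 1: the Fisher information.** Since $P$ is Lipschitz, the interior links of an edge contribute
$$2d\sum_{k<n}\sqrt{m_km_{k+1}}\;(g^n|_{Q_k})^2=e^{O(h)}\,2\int_0^\ell c\,|g^n|^2\tag{4}$$
to $\mathcal I_n$. Thus $\|g^n\|_2^2\le C\mathcal I_n$.

The mass bound gives $u^n(v)\le C$ and $h\sum u_k\le C$. Hence $\min_ku_k\le C$, and Cauchy–Schwarz gives $\sum|u_{k+1}-u_k|\le C\|g^n\|_2$. The same argument works in the continuum, using $\partial_xu=2\sqrt u\,\partial_x\sqrt u$. Therefore
$$\|u^n\|_\infty\le C(1+\sqrt{\mathcal I_n}),\qquad\|u\|_\infty\le C(1+\sqrt{\mathcal I}).\tag{5}$$

On each edge, let $W^n(x)=\sqrt{u_1}+\int_0^xg^n$. This function equals $\sqrt{u_k}$ at the left end of $Q_k$, so
$$\|W^n-\sqrt{u^n}\|_\infty\le\sqrt h\,\|g^n\|_2.\tag{6}$$

Now suppose that, along some subsequence, $\mu^n\rightharpoonup\mu$ and $\mathcal I_n(\mu^n)$ is bounded. Then $(W^n)$ is bounded in $H^1$, hence relatively compact in $C[0,\ell]$. By (6), every limit $W$ satisfies $W\ge0$ and $W^2\pi=\rho$. So $W^n\to\sqrt u$ uniformly and weakly in $H^1$. Using (4) and $c^n_{ve}\to c_{ve}$, we obtain
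$$u^n\to u\text{ uniformly on }X,\qquad\liminf\mathcal I_n(\mu^n)\ge\mathcal I(\mu).\tag{7}$$

**Step 2: the action.** Let $\xi\in L^\infty(Y)$ and $\xi_k=\int\xi\psi_k$. Then $\langle\xi,J^n\rangle$ is the sum of all the terms $\xi_kf_k$ and $\xi_{ve}f_{ve}$. Since $\int\psi_k=h$,
$$|\xi_k|\le h\|\xi\|_\infty,\qquad\xi_k^2\le h\int\xi^2\psi_k.$$
Apply $rf\le\mathsf C(f|\sigma)+\sigma\mathsf C^*(r)$ to each link. On interior links, also use $\mathsf C^*(r)\le\frac12r^2\cosh r$. This gives (b) with $R_n=\mathcal R_n$, $h_n=\max_e\ell_e/n$ and
$$\sigma^n=d\sum_{k=1}^{n-1}\frac{\sqrt{m_km_{k+1}}}h\sqrt{u_ku_{k+1}}\;\psi_k\ \text{ on each edge},\qquad\sigma^n_{ve}=c^n_{ve}\sqrt{u^n(v)u^n(v_e)}.$$
We have $\sum_{k=1}^{n-1}\psi_k\le1$, with equality on $[h,\ell-h]$. Thus $\sigma^n\le C\|u^n\|_\infty$, and (5) gives (a) with $I_n=\mathcal I_n$. In the situation of (7), we also have $\sigma^n\to\sigma$ almost everywhere on $Y$.

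**Step 3: the limit curve.** By Lemma 3(i), $J^n\rightharpoonup J$ along a subsequence. We may also assume that $\mu^n_0$ converges narrowly.

Define $\hat J^n$ by adding $-f_{ve}\psi_0+f_{we}\psi_n$ to $J^n$ on each edge $e=vw$. The discrete continuity equation says that $\partial_t\rho^n=-\partial_x\hat J^n$ in each cell, and the outward boundary values of $\hat J^n$ are $f_{ve}$ and $f_{we}$. Integration by parts shows that $(\mu^n,\hat J^n)$ satisfies (1) exactly. Moreover,
$$\|\hat J^n-J^n\|_{L^1}\le h_n\|J^n\|_{L^1}\to0.$$

Thus the right side of (1) converges for every $t$ and $\Phi$. Since $X$ is compact and $C^1(X)$ is dense in $C(X)$, the measures $\mu^n_t$ converge narrowly for every $t$. The limit satisfies (1).

**Step 4: conclusion.** Steps 1 and 2 verify (c), with $I(t)=\mathcal I(\mu_t)$ and $\sigma_t$ the mobility of $\mu_t$. Lemma 3(iii) gives $\liminf\mathcal D_n\ge\mathcal D$. Since $m^n\to m$, the energy inequality follows from lower semicontinuity of relative entropy.

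Assertion 2 is Lemma 3(iv) with $a_n=\sup_X|u^n-u|$, by (5) and (7). Together with (6), it gives $W^n\to\sqrt u$ in $L^2((0,T)\times L)$. The derivatives $\partial_xW^n=g^n$ are bounded in that space, so assertion 3 follows. ∎

## 5. Proof of Theorem 2

Let $(\mu,J)\in\mathrm{CE}$ have finite dissipation. Write $\mathfrak d=\Psi(J|\sigma)+2c|\nabla\sqrt u|^2$ for the integrand of $\mathcal D$. Where $\sigma>0$, direct computation gives
$$\sigma\Psi^*(\nabla\log u)=2c|\nabla\sqrt u|^2,\qquad\sigma(\Psi^*)'(\nabla\log u)=c\nabla u.$$
Almost everywhere on $\{\sigma=0\}$ we have $J=0$, and $\nabla\sqrt u=0$ if and only if $\nabla u=0$. (On $L$, both derivatives vanish a.e. on $\{u=0\}$.) Fenchel's inequality and its equality case now give, almost everywhere,
$$|J\,\nabla\log u|\le\mathfrak d,\qquad\mathfrak d+J\,\nabla\log u=0\iff J=-c\nabla u.\tag{8}$$

### The chain rule when $\mu_t\ge\delta m$

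In this step the total mass need not be one, and constants may depend on $\delta>0$. Fix an edge. Let $\theta\ge0$ be a smooth, even, $2\ell$-periodic mollifier of width $\varepsilon$, and set
$$K^\pm\varphi(x)=\int_0^\ell\big(\theta(x-y)\pm\theta(x+y)\big)\varphi(y)\,dy.$$
These operators mollify the even and odd extensions of $\varphi$. The kernel of $K^+$ is symmetric, $K^+1=1$, and $|K^-\varphi|\le K^+|\varphi|$. The function $K^-\varphi$ vanishes at $0$ and $\ell$, and $\partial_xK^+=K^-\partial_x$ on $H^1$.

The function $\rho^\varepsilon=K^+\rho$ is bounded above and away from zero. Testing (1) with the kernel of $K^+$, extended by zero off the edge, gives
$$\partial_t\rho^\varepsilon=-\partial_xK^-J-2\sum_{v\in e}J_{ve}\,\theta(\cdot-v_e).$$
Hence $\int\eta(\rho^\varepsilon)\,dx$ is absolutely continuous in time, and
$$\frac d{dt}\int\eta(\rho^\varepsilon)\,dx=\int\frac{(K^-J)(K^-\partial_x\rho)}{K^+\rho}\,dx-\sum_{v\in e}J_{ve}\,(K^+\log\rho^\varepsilon)(v_e).\tag{9}$$
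For almost every $t$ we have $\rho\in H^1$ and $J\in L^2$. As $\varepsilon\to0$, the right side therefore tends to
$$\int J\,\partial_x\log\rho\,dx-\sum_{v\in e}J_{ve}\log\rho(v_e).\tag{10}$$

This convergence is dominated in time. By Cauchy–Schwarz, $(K^-\varphi)^2\le K^+\rho\cdot K^+(\varphi^2/\rho)$. So the integral on the right of (9) is bounded in modulus by
$$\int\frac{J^2+|\partial_x\rho|^2}\rho\,dx\le C(1+\mathcal R+\mathcal I).$$
For the boundary terms, $|\log\rho^\varepsilon|\le\log M$ with $M=C(1+\|u\|_\infty)$. Since $\sigma_{ve}\le C\sqrt M$ and $\mathsf C^*(\log M)\le2\sqrt M$,
$$|J_{ve}|\log M\le\mathcal R+\sigma_{ve}\mathsf C^*(\log M)\le\mathcal R+CM.$$
This is integrable by (5).

For *every* $t$, Jensen's inequality and lower semicontinuity show that $\int\eta(\rho^\varepsilon_t)\,dx$ tends to the entropy of $\rho_t$ relative to $dx$. That entropy is finite for almost every $t$. Passing to the limit in the time integral of (9) shows that it is finite for all $t$ and absolutely continuous, with derivative (10).

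Next,
$$\int\eta(u)\,d\pi=\int\eta(\rho)\,dx+\int P\,d\rho+\text{const}.$$
By approximation, (1) holds for the Lipschitz function $P$, extended by zero off the edge. So the derivative of $\int\eta(u)\,d\pi$ is (10) with $\log\rho$ replaced by $\log\rho+P=\log u$. Finally,
$$\frac d{dt}\,\omega_v\eta(u(v))=\log u(v)\sum_{e\ni v}J_{ve}.$$
Summing over edges and vertices proves the chain rule.

### The general chain rule

The curve $\mu+\delta m$ satisfies (1) with the same flux. Adding $\delta$ to $u$ increases $\sigma$ and decreases $|\nabla\sqrt u|$, so the dissipation stays finite and the previous step applies.

Let $\delta\downarrow0$. Where $\sigma>0$ we have $|\nabla\log(u+\delta)|\le|\nabla\log u|$, so the flux integrals converge by (8). The energies converge to a finite limit at every time, because $\eta(u+\delta)\le1+\eta(u+1)$ for $0\le\delta\le1$. This proves assertion 1.

Consequently, if $\mathcal D<\infty$, then
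$$\mathcal L=\int_0^T\!\!\int_Y(\mathfrak d+J\,\nabla\log u).$$
By (8), $\mathcal L\ge0$ whenever $\mathcal E(\mu_0)<\infty$, and every curve with $\mathcal L=0$ is a weak solution.

### Uniqueness

We use the classical time-integrated test function. Let $z$ be the difference of the densities $u$ of two weak solutions with the same initial state, and let $Z_t=\int_0^tz_s\,ds$. By (1), for almost every $t$,
$$\int z_t\Phi\,dm=-\int_Yc\,\nabla Z_t\,\nabla\Phi\qquad\text{for all }\Phi\in C^1(X).$$
On each edge this gives $\partial_x(c\,\partial_xZ_t)=\pi z_t$, so $Z_t\in C^1(X)$. Taking $\Phi=Z_t$ yields $\frac d{dt}\int Z_t^2\,dm\le0$. Hence $Z=0$ and $z=0$.

### Existence

Let $\mathcal E(\mu_0)<\infty$, and give each vertex and cell its $\mu_0$-mass. Then $\mu^n_0\rightharpoonup\mu_0$, and $\mathcal E_n(\mu^n_0)\le\mathcal E(\mu_0)$ by Jensen's inequality.

Solve the linear system in which each link carries the flux $c(a-b)$ from the end with value $a$ to the end with value $b$. This is the forward equation of an irreducible finite Markov chain, so $u^n>0$ for $t>0$. The equality case in (8), applied to each link, gives $\frac d{dt}\mathcal E_n=-(\mathcal R_n+\mathcal I_n)$. Therefore
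$$\mathcal E_n(\mu^n_T)+\mathcal D_n\le\mathcal E(\mu_0).$$

Theorem 1 gives a limit with $\mathcal L\le0$, hence a weak solution with $\mathcal L=0$. By uniqueness, the whole sequence converges, and every weak solution of finite initial energy has $\mathcal L=0$. This proves assertions 2 and 3. ∎

## 6. The multiscale limits

The functionals depend only on $(m,c)$. In these terms, the scalings of [HPS, Theorems 5.3, 5.9 and 5.16] are as follows. The constant $N_\varepsilon$ normalises $m^\varepsilon$ to mass one. The limit energy $\mathcal E_0$ is the entropy relative to $m^0$, and in the limit $u=d\mu/dm^0$.

**(K) Kirchhoff limit.** Take $m^\varepsilon=(\varepsilon\omega,\pi)/N_\varepsilon$, with $c^\varepsilon=c/N_\varepsilon$ on $L$ and $c^\varepsilon=c/(N_\varepsilon\sqrt\varepsilon)$ on $H$. Put $Y_0=L$. The limit $\mathcal D_0$ is the edge part of the dissipation for $(m^0,c/N_0)$. It is infinite unless, for almost every $t$ and each $v$, the trace $u(v_e)$ is independent of $e$.

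**(F) Fast diffusion.** Take $m^\varepsilon=m$, with $c^\varepsilon=c/\varepsilon$ on $L$ and $c^\varepsilon=c$ on $H$. Put $Y_0=H$. In the limit, $u$ equals a constant $\zeta_e(t)$ on each edge, and $\mathcal D_0$ is the junction part of $\mathcal D$.

In both cases the limit continuity equation is (1), restricted to test functions with $\nabla\Phi=0$ outside $Y_0$.

**(G) Combinatorial graph limit.** Start from the limit system of (F), with $m^\varepsilon=(\omega,\varepsilon\pi)/N_\varepsilon$ and $c^\varepsilon=c/N_\varepsilon$ on $Y_0=H$. In the limit the edges carry no mass. Each edge $e=vw$ becomes a single link of the form (2), with
$$f_e=J_{we}=-J_{ve},\qquad\bar c_e=\big(N_0/c_{ve}+N_0/c_{we}\big)^{-1}.$$

**Theorem 4.** *In each case, let $(\mu^\varepsilon,J^\varepsilon)$ satisfy the continuity equation, with $\sup\mathcal D_\varepsilon<\infty$ as $\varepsilon\to0$. Along a subsequence, $J^\varepsilon\rightharpoonup J$ in $L^1((0,T)\times Y_0)$, and there is a curve $\mu$ such that $(\mu,J)$ satisfies the limit continuity equation and*
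$$\liminf\mathcal D_\varepsilon\ge\mathcal D_0(\mu,J),\qquad\liminf\mathcal E_\varepsilon(\mu^\varepsilon_t)\ge\mathcal E_0(\mu_t)\quad\text{for all }t.$$
*In (K) and (G), $\mu^\varepsilon_t\rightharpoonup\mu_t$ for all $t$. In (F), the vertex and edge masses converge for all $t$. In (K) and (F), $u^\varepsilon\to u$ in $L^p(0,T;L^\infty(L))$ for $p<2$, and $\sqrt{u^\varepsilon}\rightharpoonup\sqrt u$ in $L^2(0,T;H^1(L))$.*

Two points differ from the printed statements. In (F), [HPS] asserts narrow convergence at every time. This fails at $t=0$ for solutions whose fixed initial density $u$ is not constant on the edges. In (G), the printed limit mobility omits the factor $\sqrt{ab}$ in (2), which the linear limit equation requires.

*Proof.* Apply Lemma 3 to $\mathcal R_\varepsilon$ and $\mathcal I_\varepsilon$, with $h_n=0$ and the actual mobilities. Condition (b) is Fenchel's inequality. For (a), note three facts:

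- in (K) and (F), the bound (5) holds on $L$ uniformly in $\varepsilon\le1$;
- in (F) and (G), $u^\varepsilon(v)\le C$;
- in (G), $\sqrt{\zeta^\varepsilon_e}\le C(1+\sqrt{\mathcal I_\varepsilon})$.

Thus $J^\varepsilon\rightharpoonup J$ on $Y_0$ along a subsequence. As in Step 3, we may assume that $\int\Phi\,d\mu^\varepsilon_t$ converges for every $t$ whenever $\nabla\Phi=0$ outside $Y_0$. Equation (1) passes to the limit for these $\Phi$.

*Case (K).* The junction terms and (5) give $u^\varepsilon(v)\le C(1+\mathcal I_\varepsilon)$. Hence $\mathcal E_\varepsilon\le\log\|u^\varepsilon\|_\infty$ is uniformly bounded at any time where $\mathcal I_\varepsilon\le\mathcal D_\varepsilon/T$. By the chain rule and (8), it is uniformly bounded at all times.

By lower semicontinuity, every narrow limit point of $\mu^\varepsilon_t$ is absolutely continuous with respect to $m^0$. Such a measure is determined by test functions supported inside the edges. So $\mu^\varepsilon_t$ converges for every $t$, and the energy inequality follows.

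Along a $t$-good subsequence, $\sqrt{u^\varepsilon}\to\sqrt u$ uniformly on $L$ and weakly in $H^1(L)$. Also $|\nabla\sqrt{u^\varepsilon}|\le C\varepsilon^{1/4}$ on $H$, so the limit traces agree at each vertex. This proves (c).

*Case (F).* The vertex and edge masses converge for every $t$. Let $\mu_t$ be the state with the limiting masses and with $u$ constant on each edge. The energy inequality follows from Jensen's inequality. Along a $t$-good subsequence, $\|\partial_x\sqrt{u^\varepsilon}\|_2\le C\sqrt\varepsilon$, so $u^\varepsilon\to u$ uniformly. This proves (c).

In both cases, Lemma 3(iii) and (iv) give the dissipation inequality and the strong convergence. The weak convergence follows because $\sqrt{u^\varepsilon}$ is bounded in $L^2(0,T;H^1(L))$.

*Case (G).* All masses converge, at every time, to continuous functions of time. The edge masses are at most $C\varepsilon(1+\mathcal I_\varepsilon)$, so their limits vanish identically. This gives narrow convergence, the energy inequality, and $J_{ve}+J_{we}=0$.

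The dissipation inequality is a dual form of the series law of [LMPR, PS], which we verify directly. For $e=vw$, put
$$c_1=c_{ve}/N_0,\quad c_2=c_{we}/N_0,\quad a=u(v),\quad b=u(w),\quad A=c_1\sqrt a,\quad B=c_2\sqrt b.$$
Given a bounded measurable $r=r_e(t)$, define bounded functions $\alpha,\beta$ by
$$e^{2\alpha}=\frac{A+Be^{r/2}}{A+Be^{-r/2}},\qquad\alpha+\beta=\frac r2,$$
with $\alpha=0$ if $A=B=0$. Then $A\sinh\alpha=B\sinh\beta$. Consequently $S=A\cosh\alpha+B\cosh\beta$ satisfies
$$S^2=A^2+B^2+2AB\cosh(r/2).$$

Take $\xi_{ve}=-2\alpha$ and $\xi_{we}=2\beta$, so that $\langle\xi,J\rangle=\sum_er_ef_e$. If $\liminf F_\varepsilon(t,\xi_t)$ is finite, it is attained along a $t$-good subsequence by (3). We may assume that each $\sqrt{\zeta^\varepsilon_e}$ converges along it, say to $z=z_e$. By (b), the lower limit is at least the sum over the edges of
$$\begin{aligned}2c_1a+2c_2b+2(c_1+c_2)z^2-4zS&\ge2c_1a+2c_2b-\frac{2S^2}{c_1+c_2}\\&=2\bar c_e(\sqrt a-\sqrt b)^2-\bar c_e\sqrt{ab}\;\mathsf C^*(r).\end{aligned}$$
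Insert this in Lemma 3(ii) and maximise over $r$, as in the proof of Lemma 3(iii). This gives $\liminf\mathcal D_\varepsilon\ge\mathcal D_0$. ∎
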